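# A short proof of the weak Lefschetz classification for powers of linear forms dual to a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favacchio and Migliore determined when the $d$-th powers of the linear forms dual to a square grid in $\mathbb P^3$ define an algebra with the weak Lefschetz property. We give a short, self-contained proof of their theorem, using only Macaulay duality and a Newton interpolation basis of $k[x,y]$. The same argument covers non-square grids and proves their conjecture for that case.

## 1. Introduction

Let $k$ be a field of characteristic zero and let $R$ be a polynomial ring in four variables over $k$. For $p\in\mathbb P^3$, let $\ell_p\in R_1$ be the dual linear form, whose coefficients are the coordinates of $p$. A graded artinian quotient $A$ of $R$ has the *weak Lefschetz property* (WLP) if, for a general linear form $\ell$, every map $\times\ell\colon A_{n-1}\to A_n$ is injective or surjective.

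Let $a,b\ge2$. Take pairwise skew lines $L_0,\dots,L_{a-1}$ and pairwise skew lines $M_0,\dots,M_{b-1}$ in $\mathbb P^3$ such that each $L_i$ meets each $M_j$ in a point $p_{ij}$. Lines from the two rulings of a smooth quadric have this property. The set $X=\{p_{ij}\}$ is an *$a\times b$ grid*. For $d\ge1$ put
$$A_{X,d}=R/(\ell_p^{\,d} : p\in X).$$
This algebra is artinian because $X$ spans $\mathbb P^3$.

### Previous results

The main theorem of Favacchio and Migliore [FM, Theorem A] is the following.

> If $X$ is an $a\times a$ grid with $a\ge3$, then $A_{X,d}$ has the WLP if and only if $d\le a-1$ or $a-1$ divides $d$.

I know of no proof other than theirs, whose approach is also the one reported in the recent survey [F, §2.2].

For $a<b$, they proved that the WLP holds when $d\le a-1$ [FM, Corollary 3.5], and conjectured that it fails for every $d\ge a$ [FM, Conjecture 8.1]. Failure was known for $d=a$, and for $d=b$ when $a\geq3$, by work on unexpected cones ([CM] and [CFF+], as quoted in [FM, §1]). The case $(a,b,d)=(3,6,5)$ is treated in [FM, Example 8.5].

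### What is new

**Theorem.** *Let $X$ be an $a\times b$ grid with $2\le a\le b$, and let $d\geq 1$. Then $A_{X,d}$ has the WLP if and only if*

* *$d\le a-1$, or*
* *$a=b$ and $a-1$ divides $d$.*

For $a=b\ge 3$ this is [FM, Theorem A], and the contribution is a simpler proof. For $a<b$ it proves [FM, Conjecture 8.1], which to my knowledge was open.

The proof in [FM, §§3–6] compares the Hilbert function of $A_{X,d}$ with the dimension of the cokernel of $\times\ell$. It uses:

* symbolic powers of complete intersections and their free resolutions;
* bigraded Hilbert functions on $\mathbb P^1\times\mathbb P^1$;
* an induction with sheaf cohomology for fat points in $\mathbb P^3$;
* a Betti table and socle argument to propagate injectivity;
* a separate study of compressed Gorenstein algebras for small $d$.

The proof below needs none of these, and it never computes the Hilbert function of $A_{X,d}$. The transpose of $\times\ell$ is a partial derivative, and one lemma about products of linear polynomials controls its kernel and its image. When the WLP fails, we write down one product of linear forms in the kernel and another outside the image.

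### Borrowed ideas

The duality in §2 is due to Macaulay and to Emsalem and Iarrobino [EI]. The basis in §3 is a Newton basis of the kind used by Gasca and Maeztu [GM]. That a grid projects to the intersection of two unions of lines was observed by Panov (see [F, §1]). From [FM] I take the use of this projection for the WLP, the passage to a subgrid for small $d$, and the degree in which to look for failure. Everything needed from these sources is proved below.

## 2. Set-up

In §§2–3 we do not assume $a\le b$.

Let $\Pi_{ij}$ be the plane spanned by $L_i$ and $M_j$. Fix any point $P$ outside these $ab$ planes. Such points form a nonempty open set, so it suffices to show that $\times\ell_P$ has maximal rank in all degrees exactly in the cases listed in the Theorem.

Choose coordinates $(x:y:z:w)$ such that $P=(0:0:1:0)$ and the plane $w=0$ misses $X$. Setting $w=1$, we regard $X$ as a subset of affine $3$-space. For $H\in k[x,y,z]$, let $\operatorname{ord}_X H$ be the least order of vanishing of $H$ at a point of $X$, with $\operatorname{ord}_X0=\infty$.

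**Duality.** Let $R=k[\partial_x,\partial_y,\partial_z,\partial_w]$ act on $S=k[x,y,z,w]$ by differentiation, so that $\ell_P=\partial_z$. The pairings $R_n\times S_n\to k$ are perfect. Hence the dual space of $(A_{X,d})_n$ consists of the forms $H\in S_n$ with $\ell_p^{\,d}H=0$ for all $p\in X$.

In coordinates where $p=(1:0:0:0)$, the condition $\ell_p^{\,d}H=0$ says that every monomial of $H$ has degree less than $d$ in the first variable. Equivalently, $H$ vanishes to order at least $n-d+1$ at $p$. After setting $w=1$, the dual of $(A_{X,d})_n$ is therefore
$$V_n=\{H\in k[x,y,z] : \deg H\le n,\ \operatorname{ord}_XH\ge n-d+1\},$$
and the transpose of $\times\ell_P\colon (A_{X,d})_{n-1}\to (A_{X,d})_n$ is
$$\partial_z\colon V_n\longrightarrow V_{n-1}.$$
We must decide when all these maps have maximal rank.

**Projection from $P$.** Let $\lambda_i$ be an affine equation of the plane spanned by $P$ and $L_i$. Let $\mu_j$ be one of the plane spanned by $P$ and $M_j$. These polynomials have degree one, and they lie in $k[x,y]$ because the planes contain $P$.

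A plane containing $L_i$ and a point $p_{i'j}$ with $i'\ne i$ contains two points of $M_j$. It therefore equals $\Pi_{ij}$ and misses $P$. The same holds with the two families of lines exchanged. Thus
$$\lambda_i(p_{i'j'})=0\iff i'=i,\qquad\quad \mu_j(p_{i'j'})=0\iff j'=j. \tag{1}$$
In particular, the points of $X$ have distinct projections to the $(x,y)$-plane. Also, $\lambda_i$ and $\mu_j$ are not proportional, so they are affine coordinates on that plane, centred at the projection of $p_{ij}$.

The products
$$f=\lambda_0\cdots\lambda_{a-1},\qquad g=\mu_0\cdots\mu_{b-1}$$
vanish on $X$.

## 3. A Newton basis

Extend the two sequences periodically, by $\lambda_{i+a}=\lambda_i$ and $\mu_{j+b}=\mu_j$. For $i,j\ge0$ define
$$N_{ij}=\lambda_0\cdots\lambda_{i-1}\cdot\mu_0\cdots\mu_{j-1},$$
where empty products are $1$. This polynomial has degree $i+j$. Define its *weight* to be $\lfloor i/a\rfloor+\lfloor j/b\rfloor$.

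**Lemma.** *Let $h=\sum c_{ij}N_{ij}$ be a finite sum whose coefficients $c_{ij}\in k$ are not all zero. Then $\operatorname{ord}_Xh$ is the least weight of an $N_{ij}$ with $c_{ij}\ne0$. Moreover, the $N_{ij}$ with $i+j\le n$ form a basis of the polynomials of degree at most $n$ in $k[x,y]$.*

*Proof.* Each $N_{ij}$ is divisible by $f^{\lfloor i/a\rfloor}g^{\lfloor j/b\rfloor}$, so $\operatorname{ord}_Xh$ is at least the least weight.

Among the terms of least weight that occur, choose $N_{ij}$ with $i+j$ minimal. The weight is nondecreasing in each index, so every other $N_{i'j'}$ that occurs has $i'>i$ or $j'>j$. Put $\alpha=\lfloor i/a\rfloor$ and $\beta=\lfloor j/b\rfloor$. Use the coordinates $u=\lambda_i$ and $v=\mu_j$, which are centred at the projection of a point of $X$. By (1) and periodicity,
$$N_{ij}=u^\alpha v^\beta\cdot(\text{a polynomial in $u,v$ with nonzero constant term}),$$
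while every other term of $h$ is divisible by $u^{\alpha+1}$ or by $v^{\beta+1}$. So the monomial $u^\alpha v^\beta$ has a nonzero coefficient in $h$, and $\operatorname{ord}_Xh\le\alpha+\beta$. This proves the first assertion.

In particular $h\neq0$, so the $N_{ij}$ are linearly independent. There are as many $N_{ij}$ with $i+j\le n$ as there are monomials $x^iy^j$ of degree at most $n$. This proves the second assertion. ∎

## 4. Proof of the Theorem

### Case 1: $a=b$ and $d=(a-1)q$. The WLP holds.

Fix $n\geq1$ and put $m=n-d+1$, so that $n=(a-1)q+m-1$.

*If $m\ge q$, then $\partial_z\colon V_n\to V_{n-1}$ is injective.* In this case $n<am$. An element $H$ of the kernel lies in $k[x,y]$, so it is a combination of the $N_{ij}$ with $i+j\le n$. All of these have weight at most $n/a<m$. Since $\operatorname{ord}_XH\ge m$, the Lemma gives $H=0$.

*If $m<q$, then $\partial_z\colon V_n\to V_{n-1}$ is surjective.* In this case
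$$n\ge(a-1)(m+1)+m-1=am+a-2.$$
Given $G\in V_{n-1}$, choose $H$ of degree at most $n$ with $\partial_zH=G$. If $m\le0$ then $H\in V_n$, so assume $m\geq1$.

For $p\in X$, let $H_p$ be the part of degree less than $m$ of the Taylor expansion of $H$ at $p$. Since $G$ vanishes to order at least $m-1$ at $p$, we have $\partial_zH_p=0$, that is, $H_p\in k[x,y]$. The points of $X$ have distinct projections, so the Chinese remainder theorem gives $h\in k[x,y]$ agreeing with each $H_p$ modulo terms of order at least $m$ at $p$. Thus
$$\operatorname{ord}_X(H-h)\ge m.$$
Expand $h$ in the $N_{ij}$ and delete all terms of weight at least $m$. By the Lemma, the inequality still holds. Each remaining term has degree
$$i+j\le a\bigl(\lfloor i/a\rfloor+\lfloor j/a\rfloor\bigr)+2(a-1)\le am+a-2\le n.$$
Hence $H-h\in V_n$, and $\partial_z(H-h)=G$.

### Case 2: $d\le a-1$. The WLP holds.

The linear forms dual to the points of a line span a two-dimensional space $U$. By the Vandermonde determinant, the $d$-th powers of the forms dual to any $d+1$ distinct points of the line span $\operatorname{Sym}^dU$.

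Apply this first to $M_0,\dots,M_d$ and then to every $L_i$. It shows that the powers $\ell_{p_{ij}}^{\,d}$ with $i,j\le d$ span all the $\ell_p^{\,d}$ with $p\in X$. So $A_{X,d}=A_{X',d}$ for a $(d+1)\times(d+1)$ subgrid $X'$, and Case 1 applies to $X'$ with $q=1$.

### Case 3: all remaining cases. The WLP fails.

Now $d\ge a$, so we can write
$$d=(a-1)m+r,\qquad m\ge1,\quad 1\le r\le a-1.$$
Either $b>a$, or $b=a$ and $r\ne a-1$. In both cases $r+2\le b$. Put
$$n=d+m-1=am+r-1.$$
The orders of vanishing required in $V_n$ and $V_{n-1}$ are then $m$ and $m-1$.

*The map $\partial_z\colon V_n\to V_{n-1}$ is not injective.* Since $am\le n$, its kernel contains $f^m$.

*The map is not surjective.* Consider
$$E=f^{m-1}\cdot\lambda_1\cdots\lambda_{a-2}\cdot\mu_1\cdots\mu_r\in k[x,y].$$
It has degree $n-1$ and is divisible by $f^{m-1}$, so $E\in V_{n-1}$. Suppose that $E=\partial_zH$ with $H\in V_n$.

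Let $T$ be an affine equation of the plane $\Pi_{00}$. Since $P\notin\Pi_{00}$, we can scale it so that $\partial_zT=1$. Then
$$H=TE+h\qquad\text{with } h\in k[x,y],\ \deg h\le n.$$

Let $Y=\{p_{ij}: j\le r+1\}$, an $a\times(r+2)$ subgrid of $X$, and let $p=p_{a-1,\,r+1}$. We have $T(p)\ne0$, since otherwise $\Pi_{00}$ would contain both of the skew lines $L_0$ and $L_{a-1}$. Also $\lambda_0(p)\mu_0(p)\neq0$ by (1). So there is a scalar $\gamma\ne0$ such that $T-\gamma\lambda_0\mu_0$ vanishes at $p$.

This polynomial also vanishes at the points of $Y$ on $L_0\cup M_0$. The product $\lambda_1\cdots\lambda_{a-2}\,\mu_1\cdots\mu_r$ vanishes at all the remaining points of $Y$. Taking the factor $f^{m-1}$ into account, we get
$$\operatorname{ord}_Y\bigl((T-\gamma\lambda_0\mu_0)E\bigr)\ge m.$$
Subtracting this polynomial from $H$ gives
$$\operatorname{ord}_Y\bigl(h+\gamma\,\lambda_0\mu_0E\bigr)\ge m. \tag{2}$$

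Now apply the Lemma to the grid $Y$, for which the periods are $a$ and $r+2$. In the Newton basis of $Y$,
$$\lambda_0\mu_0E=f^{m-1}\cdot\lambda_0\cdots\lambda_{a-2}\cdot\mu_0\cdots\mu_r=N_{am-1,\,r+1}.$$
This basis element has weight $m-1$ and degree $n+1$. It does not occur in the expansion of $h$, because $\deg h\le n$. So it occurs in $h+\gamma\lambda_0\mu_0E$ with coefficient $\gamma\neq0$, and the Lemma gives
$$\operatorname{ord}_Y\bigl(h+\gamma\,\lambda_0\mu_0E\bigr)\le m-1.$$
This contradicts (2).

Thus $\times\ell_P\colon(A_{X,d})_{n-1}\to(A_{X,d})_n$ is neither injective nor surjective, for every $P$ outside the planes $\Pi_{ij}$. This completes the proof of the Theorem. ∎
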